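\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A sharp range for the Ramsey number of the 4-cycle versus a book}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The book $B_n^{(k)}$ is obtained by joining a $K_k$ completely to $n$ independent vertices. Write $n=q^2-kq+t+\binom k2-k$. Dou, Li, Lin and Peng proved that $r(C_4,B_n^{(k)})\le q^2+t$ when $k\ge3$, $0\le t\le(1-\varepsilon)q$ and $q\ge(320k^4)^{k+1}/\varepsilon^{2k}$. We prove this bound for all $t\le q+3-k$ and $q\ge k^C$, where $C$ is an absolute constant. The range of $t$ is best possible for every $k\ge3$: if $q$ is a large power of two and $t=q+4-k$, then the Ramsey number equals $q^2+q+2$. For $t\le q-11k^2$ we show that $q\ge20k^2$ suffices. It follows that $r(C_4,B_n^{(k)})\le n+k\sqrt{n+1/4}+2k$ for all large $n$. We also answer a 1978 question of Faudree, Rousseau and Sheehan for every prime power other than $11$, and show that $r(C_4,B^{(2)}_{q^2-q+1})=q^2+q+2$ for all large prime powers $q$.
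\end{abstract}

\section{Introduction}

A graph $G$ is an $(H_1,H_2)$-{\it Ramsey graph} if $H_1\not\subseteq G$ and $H_2\not\subseteq\overline G$. The {\it Ramsey number} $r(H_1,H_2)$ is the least $N$ for which there is no such graph on $N$ vertices. The {\it book} $B_n^{(k)}$ is the join of $K_k$ with an independent set of size $n$.

We study $r(C_4,B_n^{(k)})$. When $k=1$ the book is a star, and the basic bound is the following.

\begin{theorem}[Parsons \cite{TP75}]\label{pars}
If $n\ge2$, then $r(C_4,B_n^{(1)})\le n+\lfloor\sqrt{n-1}\rfloor+2$.
\end{theorem}

Many exact values for stars come from the polarity graph $ER_q$ of \cite{Br66,ER66}; see \cite{TP75,TP76,ZC17}, and \cite{Boza} for small $n$.

For $k=2$ and a prime power $q$, Faudree, Rousseau and Sheehan \cite{FRS78} showed that
\begin{equation}\label{frs}
q^2+q+2\le r(C_4,B^{(2)}_{q^2-q+1})\le q^2+q+4 .
\end{equation}
The upper bound is attained at $q=3$, and they asked whether it is attained for prime powers $q>3$. It is not attained at $q=4$, and the question is recorded as open for $q\ge5$ in \cite{dllp,llp}.

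Throughout the paper we put $a_k=\binom k2-k$ and
\[
n(k,q,t)=q^2-kq+t+a_k .
\]
Here $q$ and $t$ are integers. We allow $t$ to be negative, provided that $n(k,q,t)\ge1$. Li, Lin and Peng \cite{llp} proved $r(C_4,B^{(2)}_{n(2,q,t)})\le q^2+t$ for $q\ge4$ and $0\le t\le q-1$. For larger $k$, the best result we know of is the following.

\begin{theorem}[Dou, Li, Lin and Peng \cite{dllp}]\label{old}
Let $k\ge3$ and $0<\varepsilon<1$. If $q\ge(320k^4)^{k+1}/\varepsilon^{2k}$ and $0\le t\le(1-\varepsilon)q$, then
$r(C_4,B^{(k)}_{n(k,q,t)})\le q^2+t$.
\end{theorem}

Our main result removes $\varepsilon$, reaches the optimal range of $t$, and needs only a polynomial lower bound on $q$. In the next three theorems, $C$ is a sufficiently large absolute constant.

\begin{theorem}\label{mainub}
If $k\ge2$, $q\ge k^C$ and $t\le q+3-k$, then
\[
r(C_4,B^{(k)}_{n(k,q,t)})\le q^2+t .
\]
\end{theorem}

We obtain the following exact values. Part (i) was proved in \cite{dllp} within the range of Theorem \ref{old}. Part (ii) shows that, for every $k\ge3$, Theorem \ref{mainub} fails at the next value of $t$.

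\begin{theorem}\label{exact}
Let $k\ge2$ and let $q\ge k^C$ be a prime power.

\noindent{\rm(i)} Suppose that $k\ge3$, $t\le q+3-k$, and one of the following holds:
\begin{itemize}
\item $q$ is even, $t\ge0$ and $t\ne1$;
\item $q\equiv1\pmod4$, $t\ge\frac{q-1}2$ and $t\ne\frac{q+1}2$;
\item $q\equiv3\pmod4$, $t\ge\frac{q+1}2$ and $t\ne\frac{q+3}2$.
\end{itemize}
Then $r(C_4,B^{(k)}_{n(k,q,t)})=q^2+t$.

\noindent{\rm(ii)} If $t=q+4-k$, then $r(C_4,B^{(k)}_{n(k,q,t)})\le q^2+q+2$. Equality holds if $q$ is even or $k=2$.
\end{theorem}

Since $t$ may be negative, Theorem \ref{mainub} applies to every large $n$. The general bound of \cite{dllp} gives $r(C_4,B_n^{(k)})\le n+k\lfloor\sqrt n\rfloor+(k^2+9k)/4$. We replace the quadratic term by a linear one.

\begin{theorem}\label{genub}
If $k\ge2$ and $n\ge k^{2C}$, then $r(C_4,B_n^{(k)})\le n+k\sqrt{n+1/4}+2k$.
\end{theorem}

A little below the end of the range, a quadratic lower bound on $q$ is enough. In particular, Theorem \ref{old} already holds for $q\ge20k^2/\varepsilon$.

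\begin{theorem}\label{quad}
If $k\ge2$, $q\ge20k^2$ and $t\le q-11k^2$, then $r(C_4,B^{(k)}_{n(k,q,t)})\le q^2+t$. Equality holds if and only if there is a $C_4$-free graph on $q^2+t-1$ vertices with minimum degree at least $q$.
\end{theorem}

For $k=2$, Theorem \ref{exact}(ii) says that the lower bound in \eqref{frs} is the true value for all large prime powers. The question of Faudree, Rousseau and Sheehan can be answered for small $q$ as well, with one exception.

\begin{theorem}\label{frsthm}
Let $q\ge4$ be an integer such that $q\ne11$ and $q+1$ is not an even square. Then no $C_4$-free graph on $q^2+q+3$ vertices has minimum degree at least $q+1$, and
\[
r(C_4,B^{(2)}_{q^2-q+1})\le q^2+q+3 .
\]
In particular, this holds for every prime power $q>3$ other than $11$.
\end{theorem}

\noindent{\bf Remark 1:} The range in Theorem \ref{mainub} is sharp because of the powers of two. We do not know whether it can be extended when $q$ is odd, and we do not settle the case $q=11$ of Theorem \ref{frsthm}. By Theorem \ref{quad}, equality for the smaller values of $t$ missing from Theorem \ref{exact}(i) is equivalent to a question about stars.

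\medskip
\noindent{\bf Remark 2:} Our starting point is the idea of \cite{dllp} to choose the base of the book greedily, with no three vertices sharing a neighbor, and to keep track of pairs with no common neighbor. Degrees are measured by the deficiency used in \cite{hmy,my}. The main new step shows that a counterexample to Theorem \ref{mainub} can be completed to a regular graph with few loops. This is in the spirit of Bruck's completion of nets \cite{Bruck}. The regular graph is then excluded by a trace argument of the kind used for the friendship theorem and for graphs close to the Moore bound; see \cite{dpv,mcgee} for the latter.

\medskip
Sections \ref{s2} and \ref{s3} prove Theorems \ref{quad} and \ref{frsthm}. Their lemmas are used again in Section \ref{s4}, which proves Theorems \ref{mainub}, \ref{exact} and \ref{genub}.

\medskip
\noindent{\bf Notation:} For a graph $G$ with vertex set $V$, we write $N(v)$ and $d(v)$ for the neighborhood and degree of $v$, and $\delta(G)$ for the minimum degree. For $X\subseteq V$ and a function $f$ on $V$, put $N(X)=\bigcup_{x\in X}N(x)$ and $f(X)=\sum_{x\in X}f(x)$. The identity and all-ones matrices are $I$ and $J$, and $\mathbf 1$ is the all-ones vector.

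\section{Proof of Theorem \ref{quad}}\label{s2}

Fix $q$, and let $G$ be a $C_4$-free graph on $N=q^2+q+1-s$ vertices. Put
\[
f(v)=q+1-d(v),\qquad L=\{v\in V: f(v)>0\}.
\]
Let $D$ be the graph on $V$ in which two distinct vertices are adjacent when they have no common neighbor in $G$. Write $D(v)$ for the neighborhood of $v$ in $D$. Adjacency refers to $G$ unless $D$ is mentioned. Counting paths of length two from $v$ gives
\begin{equation}\label{Ddeg}
|D(v)|=N-1-\sum_{u\in N(v)}(d(u)-1)=qf(v)+f(N(v))-s .
\end{equation}
Since $\sum_vf(N(v))=\sum_uf(u)(q+1-f(u))\le(q+1)f(V)$, it follows that
\begin{equation}\label{Dsum}
0\le\sum_{v\in V}|D(v)|\le(2q+1)f(V)-sN .
\end{equation}

The {\it gain} of an independent set $K$ is
\[
\gamma(K)=|K|(q+1)-\binom{|K|}2-|N(K)| .
\]
Let $\gamma_k(G)$ be the largest gain of an independent $k$-set. Such a set $K$ has exactly $N-k-|N(K)|$ common neighbors in $\overline G$. Hence
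\begin{equation}\label{book}
B^{(k)}_{n(k,q,t)}\subseteq\overline G\quad\Longleftrightarrow\quad\gamma_k(G)\ge k+q^2+t-N .
\end{equation}

An {\it arc} is an independent set in which no three vertices have a common neighbor. By inclusion--exclusion, the gain of an arc $K$ is $f(K)$ minus the number of edges of $D$ inside $K$. We say that $K$ {\it blocks} $v$ if
\begin{itemize}
\item $v\in\{y\}\cup N(y)\cup D(y)$ for some $y\in K$, or
\item $v\in N(x)$ for a common neighbor $x$ of two vertices of $K$.
\end{itemize}
If $v$ is not blocked, then $K\cup\{v\}$ is an arc of gain $\gamma(K)+f(v)$.

\begin{lemma}\label{greedy}
Let $k\ge1$, $q\ge20k^2$ and $(k-1)(q+2)<N\le q^2+q+2$. Then $G$ has an independent $k$-set of nonnegative gain. If moreover $k\ge2$ and $\gamma_k(G)\le k$, then $|f(v)|<2k$ and $|D(v)|\le4kq$ for every $v$, and at least one of the following holds:

\noindent{\rm(a)} $\gamma_k(G)=k$ and $\delta(G)=q$;

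\noindent{\rm(b)} $f(L)\le5k^2q$ and $s<11k^2$.
\end{lemma}

\pf As $s\ge-1$, inequality \eqref{Dsum} gives
\begin{equation}\label{fV}
f(V)\ge\frac{sN}{2q+1}\ge-\frac N{2q+1}>-q .
\end{equation}
In particular $f(V)>-N$, so some vertex has $f(v)\ge0$. This is the case $k=1$. Let $k\ge2$ and use induction.

Suppose that $f(v)\ge2k$ for some $v$. Deleting $v$ and $N(v)$ leaves more than $(k-2)(q+2)$ vertices. So the remaining graph has an independent $(k-1)$-set $K'$ whose gain in that graph is nonnegative. In $G$ we get $\gamma(K'\cup\{v\})\ge f(v)-(k-1)>k$, and there is nothing more to prove.

We may thus assume that $\delta=\delta(G)\ge q+2-2k$, so that $\delta(\delta-1)\ge q^2-(4k-3)q$. By \eqref{Ddeg},
\[
q^2+q+1\ge N-1\ge|D(v)|+d(v)(\delta-1).
\]
Since $q\ge20k^2\ge16(4k-3)$ and $(q+1)^2-4k^2>q^2+q+1$, this yields
\[
N\ge\tfrac{15}{16}q^2,\qquad |D(v)|\le(4k-2)q+1,\qquad d(v)\le q+2k .
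\]
The stated bounds on $|f(v)|$ and $|D(v)|$ follow.

Choose $x_1,\dots,x_k$ in turn, where $x_j$ maximizes $f$ among the vertices not blocked by $\{x_1,\dots,x_{j-1}\}$. For $j<k$, the number of vertices that become blocked when $x_j$ is added is at most
\[
1+(4k-2)q+1+(k-1)(q+2k)\le b:=5kq .
\]
As $kb\le q^2/4<N$, all $k$ choices can be made. The arc $K=\{x_1,\dots,x_k\}$ has $\gamma(K)=f(K)$, and $f(x_1)\ge\dots\ge f(x_k)$. A vertex first blocked at step $j<k$ has $f\le f(x_j)$, and every other vertex has $f\le f(x_k)$. Therefore
\[
f(V)\le Nf(x_k)+b\sum_{j<k}\big(f(x_j)-f(x_k)\big)=b\gamma(K)+(N-kb)f(x_k).
\]

We may assume that $\gamma(K)\le k$. If $f(x_k)\le-1$, then $f(V)\le2kb-N\le-\frac7{16}q^2$, contrary to \eqref{fV}. So $f(x_k)\ge0$ and $\gamma(K)\ge0$.

Finally, suppose that $\gamma_k(G)\le k$. If $f(x_k)\ge1$, then every $f(x_j)$ equals $1$, and (a) holds. If $f(x_k)=0$, then all of $L$ is blocked in the first $k-1$ steps, so $f(L)\le b\gamma(K)\le5k^2q$. Now \eqref{fV} gives $s\le5k^2q(2q+1)/N<11k^2$, and (b) holds. \done

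The lower bound on $N$ in the lemma holds in all our applications, because $n(k,q,t)\ge1$ implies
$q^2+t-1\ge k(q+1)-\binom k2>(k-1)(q+2)$.

\medskip
\noindent{\bf Proof of Theorem \ref{quad}.} For $N\in\{q^2+t-1,q^2+t\}$ we have $s>11k^2$, so alternative (b) of Lemma \ref{greedy} cannot occur. For $N=q^2+t$ we get $\gamma_k(G)\ge k$, and the upper bound follows from \eqref{book}.

For $N=q^2+t-1$, the graph $G$ is a Ramsey graph exactly when $\gamma_k(G)\le k$. By the lemma, this forces $\delta(G)=q$. Conversely, if $\delta(G)\ge q$, then every $k$-set $K$ satisfies $|N(K)|\ge kq-\binom k2$, so $\gamma_k(G)\le k$. \done

\section{Proof of Theorem \ref{frsthm}}\label{s3}

For later use we allow loops in this section. A loop at $v$ puts $v$ into $N(v)$ and contributes one to $d(v)$. A {\it $(q,e)$-graph} is a $(q+1)$-regular graph on $q^2+q+1+e$ vertices, possibly with loops, in which two distinct vertices have at most one common neighbor.

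Let $A$ be its adjacency matrix, and use the letter $D$ also for the adjacency matrix of $D$. Then
\[
A^2=qI+J-D .
\]
Thus $D$ is $e$-regular and $AD=DA$. Let $\Lambda$ be the set of vertices with a loop, and put
\[
\lambda=|\Lambda|=\tr A,\qquad h(v)=|N(v)\cap D(v)|=(AD)_{vv}.
\]
For $v\notin\Lambda$ we have $(A^3)_{vv}=q+1-h(v)$. This entry also counts the ordered adjacent pairs in $N(v)$, so
\begin{equation}\label{parity}
h(v)+|N(v)\cap\Lambda|\equiv q+1\pmod2\qquad(v\notin\Lambda).
\end{equation}

We use three standard facts about a root of unity $\zeta$; see \cite[Chapter 2]{Wash}. The ring of integers of $\mathbb Q(\zeta)$ is $\mathbb Z[\zeta]$. That of $\mathbb Q(\zeta+\zeta^{-1})$ is $\mathbb Z[\zeta+\zeta^{-1}]$. If $\zeta$ has odd order, then $2$ is unramified in both fields.

\begin{lemma}\label{cyclo}
Let $q\ge3$ be odd, let $\zeta$ be a root of unity, and let $\mu=\zeta+\zeta^{-1}$. If $q-\mu=\theta^2$ with $\theta\in\mathbb Q(\mu)$, then $\mu\in\mathbb Z$.
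\end{lemma}

\pf Note that $\theta$ is an algebraic integer. Suppose first that $4$ divides the order of $\zeta$. Then $\mathbb Z[\zeta]=R\oplus R\zeta$ with $R=\mathbb Z[\zeta^2]$, and $\mu\in R\zeta$. Write $\theta=\alpha+\beta\zeta$ with $\alpha,\beta\in R$. Comparing components in $R\zeta$ gives $-\mu=2\alpha\beta\zeta$. So $\mu/2$ is an algebraic integer whose conjugates all have absolute value less than $1$. Hence $\mu=0$.

Otherwise $\zeta=\pm\eta^2$ for a root of unity $\eta$ of odd order. Put $\nu=\eta+\eta^{-1}$, so that $\mu=\pm(\nu^2-2)$ and $\theta\in\mathbb Z[\nu]$. Since $q$ is odd, $\theta^2\equiv(1+\nu)^2\pmod2$. As $2$ is unramified, $\theta\equiv1+\nu\pmod2$, and so
\[
q\mp(\nu^2-2)-(1+\nu)^2\in4\mathbb Z[\nu].
\]
The coefficient of $\nu$ on the left is $-2$, which is impossible if $\nu$ has degree at least $3$. So $\eta$ has order $1$, $3$ or $5$. In the first two cases $\mu\in\mathbb Z$. In the last, $\mu=(\pm1\pm\sqrt5)/2$ and $\theta=(a+b\sqrt5)/2$ with $a,b\in\mathbb Z$. Comparing coefficients gives $|ab|=1$ and $q=\frac32\pm\frac12$, a contradiction. \done

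\begin{lemma}\label{trace}
Consider a $(q,e)$-graph with $q\ge5$, $0\le e\le2$ and $\lambda\ne q+1$. Suppose that $e\le1$ or $q$ is odd. Then there are integers $\mu\in[-2,2]$ and $\rho\ge2$ such that
\[
q-\mu=\rho^2,\qquad\lambda\equiv\mu+1\pmod\rho,\qquad\sum_vh(v)=(e-\mu)(q+1)+\mu\lambda .
\]
\end{lemma}

\pf Let $W_\mu$ be the $\mu$-eigenspace of $D$ in $\mathbf 1^\perp$. It is invariant under $A$ and has a basis over $\mathbb Q(\mu)$, and $A^2$ acts on it as $q-\mu$. So the trace of $A$ on $W_\mu$ lies in $\mathbb Q(\mu)$ and is an integer multiple of $\sqrt{q-\mu}$. It is therefore zero unless $q-\mu$ is a square in $\mathbb Q(\mu)$.

In that case $\mu$ is an integer in $[-2,2]$. This is clear if $e\le1$. If $e=2$, then $D$ is a union of cycles and Lemma \ref{cyclo} applies. The interval $[q-2,q+2]$ contains at most one perfect square, so at most one $W_\mu$ contributes to $\tr A$. Exactly one does, as $\lambda\ne q+1$. Writing $q-\mu=\rho^2$, we get, for some integer $c$,
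\[
\lambda=q+1+c\rho,\qquad\tr(AD)=e(q+1)+\mu c\rho .
\]
The lemma follows. \done

\noindent{\bf Proof of Theorem \ref{frsthm}.} Suppose that $G$ is $C_4$-free, has $q^2+q+3$ vertices, and satisfies $\delta(G)\ge q+1$. Then $f\le0$, and \eqref{Ddeg} gives $0\le qf(v)+2$. So $G$ is a $(q,2)$-graph without loops. Its order is odd, so its degree $q+1$ is even, and $q\ge5$.

Lemma \ref{trace} gives $q=\rho^2+\mu$, where $\rho\ge2$ divides $\mu+1$. The possibilities are $\mu=-1$, $(\mu,\rho)=(2,3)$ and $(\mu,\rho)=(1,2)$. The first two are excluded by the hypotheses on $q$. In the third, $q=5$ and $\sum_vh(v)=6$, so $G$ and $D$ share exactly three edges. Every $h(v)$ is even by \eqref{parity}, so these edges form a triangle. But an edge in a triangle of $G$ is not an edge of $D$. This proves the first assertion.

By Theorem \ref{pars}, $r(C_4,B^{(1)}_{q^2-q+1})\le q^2+2$. So the complement of a $(C_4,B^{(2)}_{q^2-q+1})$-Ramsey graph has maximum degree at most $q^2+1$. On $q^2+q+3$ vertices such a graph would have minimum degree at least $q+1$, which we have excluded.

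Finally, if $q+1=\rho^2$ with $\rho$ even, then $q$ is the product of the coprime integers $\rho-1$ and $\rho+1$. It is then a prime power only when $q=3$. \done

\section{Proofs of Theorems \ref{mainub}, \ref{exact} and \ref{genub}}\label{s4}

In this section $k\ge2$ and $q\ge k^C$. We write $O(X)$ for a quantity of absolute value at most $k^cX$, where $c$ is an absolute constant that does not depend on $C$. Thus $O(1)$ hides a fixed power of $k$. The constant $C$ is chosen last, large in terms of the finitely many exponents $c$ that occur.

\subsection{Proof of Theorem \ref{mainub}}

We keep the notation of Section \ref{s2}, and put $p(x,y)=|N(x)\cap D(y)|$. If $x$ and $y$ are adjacent, then $p(x,y)=p(y,x)=0$. Otherwise, including when $x=y$, there are exactly $d(x)-p(x,y)$ walks of length three from $x$ to $y$. By symmetry,
\begin{equation}\label{sym}
p(x,y)-p(y,x)=f(y)-f(x)\qquad(x\notin N(y)).
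\end{equation}
We also have
\begin{equation}\label{psum}
\sum_{x\in V}p(y,x)=\sum_{w\in N(y)}|D(w)| .
\end{equation}

\begin{lemma}\label{codeg}
Suppose that $s=O(1)$ and $f(v)=O(1)$ for all $v$. Then for distinct vertices $u$ and $y$,
\[
|D(y)\cap D(u)|+\sum_{x\in N(u)}p(y,x)=qD_{uy}+f(N(y))+f(N(u))+O(1),
\]
where $D_{uy}$ is $1$ if $u\in D(y)$ and $0$ otherwise.
\end{lemma}

\pf Double counting gives
\[
\sum_{x\in N(u)}p(x,y)=\sum_{w\in D(y)}|N(w)\cap N(u)|=|D(y)|-|D(y)\cap D(u)|+(d(u)-1)D_{uy}.
\]
At most one $x\in N(u)$ is adjacent to $y$. So by \eqref{sym} the left side equals
$\sum_{x\in N(u)}p(y,x)+qf(y)-f(N(u))+O(1)$. Now substitute \eqref{Ddeg} for $|D(y)|$. \done

The next two lemmas deal with graphs that are almost regular.

\begin{lemma}\label{complete}
Let $G$ be a $C_4$-free graph on $q^2+q+1+e$ vertices, where $0\le e\le2$, with $\sum_v|f(v)|=O(1)$. Then $G$ can be turned into a $(q,e)$-graph by adding $O(1)$ edges and loops.
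\end{lemma}

\pf By \eqref{Ddeg}, $|D(v)|=qf(v)+O(1)$, and so $f\ge0$. Also $|L|=O(1)$. We first show that, for $y\in L$, the set $D(y)$ is almost a union of $f(y)$ neighborhoods.

Fix $y\in L$, and put $\omega(u)=\sum_{x\in N(u)\setminus L}p(y,x)$. For $x\notin L$ we have $p(y,x)\le|D(x)|=O(1)$, and hence $p(x,y)=O(1)$ by \eqref{sym}. Using \eqref{psum}, we get
\begin{equation}\label{omega}
\sum_{u\in D(y)}\omega(u)=\sum_{x\notin L}p(x,y)p(y,x)=O(q).
\end{equation}
Let $Y$ be the set of $u\in D(y)\setminus L$ that have at most one neighbor in $L$ and satisfy $\omega(u)\le q/4$. Then $|D(y)\setminus Y|=O(1)$. For $u\in Y$, Lemma \ref{codeg} gives $\sum_{x\in N(u)}p(y,x)=q+O(1)$. So $u$ has exactly one neighbor $x\in L$, and
\begin{equation}\label{line}
p(y,x)=q-\omega(u)+O(1).
\end{equation}

Let $S(y)=\{x\in L:p(x,y)\ge q/2\}$. By \eqref{line} and \eqref{sym}, $Y\subseteq N(S(y))$. If $x\in S(y)$, then $|N(x)\cap Y|\ge q/3$, so by \eqref{omega} some $u\in N(x)\cap Y$ has $\omega(u)=O(1)$. Hence $p(y,x)$ and $p(x,y)$ are both $q+O(1)$. It follows that
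\[
y\in S(x),\qquad x\notin N(y),\qquad|N(x)\setminus D(y)|=O(1).
\]
Two neighborhoods share at most one vertex, so $|D(y)|=q|S(y)|+O(1)$. Thus $|S(y)|=f(y)$.

Put $S(y)=\emptyset$ for $y\notin L$, and let $S$ be the symmetric $0/1$ matrix of the relation $x\in S(y)$. Let $A$ be the adjacency matrix of $G$, and let $F$ be the diagonal matrix of $f$. Then $A'=A+S$ is the adjacency matrix of a $(q+1)$-regular graph $G'$, possibly with loops. It commutes with the symmetric integer matrix
\[
D'=qI+J-A'^2=F+(D-AS)-SA-S^2 .
\]
It remains to prove that $D'$ has no negative entry.

We have shown that each column of $D-AS$ has $\ell_1$-norm $O(1)$. The same holds for $F$, $SA$ and $S^2$, which have entries $O(1)$ and vanish outside the rows indexed by $L$. So each row and column of $D'$ has $\ell_1$-norm $O(1)$. In particular, two distinct vertices have $O(1)$ common neighbors in $G'$. Also $D'_{uv}=D_{uv}\ge0$ when $u,v\notin L$, so $D'$ has only $O(1)$ negative entries.

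Suppose that $D'_{yz}<0$. For all but $O(1)$ of the vertices $x\in N_{G'}(z)$, the only $w\in N_{G'}(x)$ with $D'_{yw}\ne0$ is $w=z$. For these $x$,
\[
(A'D')_{yx}=(D'A')_{yx}=D'_{yz}<0,
\]
so column $x$ of $D'$ has a negative entry. This gives $q-O(1)$ negative entries, a contradiction. \done

\begin{lemma}\label{loops}
If a $(q,e)$-graph with $0\le e\le2$ has $O(1)$ loops, then $e=2$ and $q+1$ is an even square.
\end{lemma}

\pf Suppose first that $q$ is even and $e=2$. Since $|N(\Lambda)|=O(q)$, there is a vertex $v_0$ whose distance in $D$ from $N(\Lambda)$ exceeds $4$. Let $(v_i)_{i\in\mathbb Z_m}$ be the cycle of $D$ through $v_0$, where $m\ge3$, and put $a(i,j)=A_{v_iv_j}$. By \eqref{parity}, $h(v_i)=1$ for $0\le i\le4$. After choosing the direction of the cycle, we therefore have
\[
a(0,1)=a(2,3)=a(4,5)=1,\qquad a(-1,0)=a(1,2)=a(3,4)=0 .
\]
The identity $AD=DA$ gives
\[
a(i,j+1)-a(i-1,j)=a(i+1,j)-a(i,j-1).
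\]
So $a(i,j)-a(i-1,j-1)$ depends only on $i+j$, and it equals $1$ when $i+j\in\{1,5,9\}$. Hence both $v_0$ and $v_4$ are adjacent to both $v_1$ and $v_5$, which forces $m=4$. Then $v_0$ and $v_2$ have a common neighbor $x$, and $(DA)_{xv_i}=(AD)_{xv_i}=2$ for $i\in\{1,3\}$. Thus both vertices of $D(x)$ are common neighbors of $v_1$ and $v_3$, a contradiction.

So Lemma \ref{trace} applies. Since $\rho\ge\sqrt{q-2}$ and $\lambda=O(1)$, it gives $\lambda=\mu+1$ and
\[
\sum_vh(v)=(e+1-\lambda)q+O(1).
\]
If $q$ were even, then \eqref{parity} would give $h(v)\ge1$ for all but $O(q)$ vertices, which is impossible. So $q$ is odd. The sum of the entries of $A$ is then even, and hence so is $\lambda$.

At least $\lambda q-O(1)$ vertices outside $\Lambda$ have exactly one neighbor in $\Lambda$, and they have $h(v)\ge1$ by \eqref{parity}. Therefore $2\lambda\le e+1\le3$, and so $\lambda=0$. Now $\mu=-1$, and $q+1=\rho^2$ is an even square. Finally, $\sum_vh(v)>0$, while each $h(v)$ is even and at most $e$. So $e=2$. \done

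We now reduce the general case to the almost regular one. Write $s^+=\max\{s,0\}$.

\begin{lemma}\label{key}
Let $G$ be a $C_4$-free graph on $N=q^2+q+1-s$ vertices, where $s\ge-1$ and $N>(k-1)(q+2)$. If $\gamma_k(G)\le\min\{k-1,s^++1\}$, then $s=-1$ and $q+1$ is an even square.
\end{lemma}

\pf Put $g=\gamma_k(G)$. Since $g<k$, Lemma \ref{greedy} gives
\[
|f(v)|<2k,\qquad|D(v)|\le4kq,\qquad|L|\le f(L)\le5k^2q,\qquad s=O(1).
\]
By \eqref{fV}, only $O(q)$ vertices have $f\ne0$. An arc with fewer than $k$ vertices blocks $O(q)$ vertices, so it can be extended by a vertex with $f=0$ without changing its gain. Thus every arc with at most $k$ vertices has gain at most $g$.

Call an arc $K$ {\it rich} if $|K|\le k$ and $\gamma(K)\ge|K|$. A rich arc satisfies
\begin{equation}\label{rich}
|K|\le\gamma(K)\le g<k .
\end{equation}
So adding an unblocked vertex of $L$ to a rich arc gives another rich arc.

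For $X,Y\subseteq V$, let $D(X,Y)$ be the number of pairs $(x,y)\in X\times Y$ with $y\in D(x)$.

\medskip
\noindent{\bf Claim 1:} The following estimates hold.

\noindent(i) $D(L,L)\ge sq^2-O(q^{3/2})$.

\noindent(ii) $D(X,X)\le q|X|+O(q)$ for every $X\subseteq L$.

\noindent(iii) $D(N(x),L)=O(q^{3/2})$ for every $x\in V$.

\medskip
\pf As $G$ is $C_4$-free, the K\H{o}v\'ari--S\'os--Tur\'an bound \cite{kst} shows that two sets of size $O(q)$ are joined by $O(q^{3/2})$ edges. So \eqref{Ddeg} gives $\sum_{v\in L}|D(v)|=qf(L)+O(q^{3/2})$. By \eqref{Dsum}, $\sum_{v\in V}|D(v)|\le2qf(L)-sq^2+O(q)$. Part (i) follows, because
\[
D(L,L)\ge\sum_{v\in L}|D(v)|-\sum_{v\notin L}|D(v)|=2\sum_{v\in L}|D(v)|-\sum_{v\in V}|D(v)| .
\]
For (ii), the Cauchy--Schwarz inequality gives
\begin{align*}
\sum_{x\in X}d(x)+|X|^2-|X|-D(X,X)&=\sum_{v\in V}|N(v)\cap X|^2\\
&\ge\frac1N\Big(\sum_{x\in X}d(x)\Big)^2=|X|^2+O(q).
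\end{align*}
For (iii), \eqref{sym} gives $D(N(x),L)=\sum_{y\in L}p(x,y)=\sum_{y\in L}p(y,x)+O(q)$. The last sum counts adjacent pairs in $L\times D(x)$, so it is $O(q^{3/2})$. \done

\noindent{\bf Claim 2:} Every vertex has fewer than $200k^3$ neighbors in $L$.

\medskip
\pf Call a vertex {\it heavy} if it has more than $q^{2/3}$ neighbors in $L$, and {\it light} otherwise. Any $j$ heavy vertices have at least $jq^{2/3}-\binom j2$ neighbors in $L$ between them. For $j=\lceil11k^2q^{1/3}\rceil$ this exceeds $|L|$, so there are $O(q^{1/3})$ heavy vertices.

Suppose that some $N(v)$ contains $200k^3$ light vertices $y\in L$. No two of them are adjacent in $D$, so by Lemma \ref{codeg} their sets $D(y)$ meet pairwise in $O(q^{2/3})$ vertices. The sizes $|D(y)\cap L|$ therefore sum to at most $|L|+O(q^{2/3})\le6k^2q$. Hence at least three of these vertices satisfy $|D(y)\cap L|\le q/(32k)$. As $G$ is $C_4$-free, two of the three, say $y_1$ and $y_2$, are nonadjacent. They form a rich arc.

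Add unblocked light vertices of $L$ to this arc for as long as possible, and let $K'$ be the set of added vertices. By \eqref{rich}, $0\le f(K')\le g-2\le s^+-1$. So $s\ge1$ and $f(K')\le s-1$. By \eqref{Ddeg}, the set $X=L\cap\bigcup_{y\in K'}D(y)$ has
\[
|X|\le(s-1)q+O(q^{2/3}).
\]
Each vertex of $L\setminus X$ is heavy, or belongs to the final arc, or lies in one of $O(1)$ neighborhoods $N(x)$, or lies in $D(y_1)\cup D(y_2)$. By Claim 1(iii),
\[
D(L\setminus X,L)\le O(q^{4/3})+O(q^{3/2})+\frac q{16k}\cdot4kq=\frac{q^2}4+O(q^{3/2}).
\]
Together with Claim 1(ii), this gives
\[
D(L,L)\le D(X,X)+2D(L\setminus X,L)\le\big(s-\tfrac12\big)q^2+O(q^{5/3}),
\]
contrary to Claim 1(i).

So every vertex has fewer than $200k^3$ light neighbors in $L$, and hence $O(q^{1/3})$ neighbors in $L$ altogether. Thus no vertex is heavy, and the claim follows. \done

By Claim 2 and \eqref{Ddeg}, $0\le|D(v)|\le qf(v)+O(1)$, so $f\ge0$. Hence $f(N(v))=O(1)$ and $|D(v)|=qf(v)+O(1)$ for all $v$. The sum in \eqref{psum} is therefore $O(q)$. Lemma \ref{codeg} now gives
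\begin{equation}\label{mu}
|D(u)\cap D(y)|=O(1)\qquad\text{whenever }u\notin D(y)\cup\{y\}.
\end{equation}

\noindent{\bf Claim 3:} There are disjoint sets $P_1,\dots,P_m\subseteq L$, with $s^+\le m\le g$, that cover all but $O(1)$ vertices of $L$. Each $P_i$ is a clique of $D$ of size $q+O(1)$, and $|D(u)\cap P_j|=O(1)$ whenever $u\in P_i$ and $i\ne j$.

\medskip
\pf Let $K=\{y_1,\dots,y_\ell\}$ be a largest arc in $L$ that contains no edge of $D$. All its subsets of size at most $k$ are rich, so $\ell\le g$. By maximality, $K$ blocks all of $L$.

Let $P_i$ be the set of vertices in $L\cap D(y_i)$ that are not blocked by $K\setminus\{y_i\}$. For $j\ne i$, the set $P_i$ avoids $D(y_j)\cup\{y_j\}$. So the sets $P_i$ are disjoint, and \eqref{mu} gives $|D(u)\cap P_j|=O(1)$ for $u\in P_i$. A vertex of $L$ outside all the $P_i$ lies in $K$, or in one of $O(1)$ neighborhoods, or in two of the sets $D(y_i)$. By Claim 2 and \eqref{mu}, there are $O(1)$ such vertices.

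Sum the identity of Lemma \ref{codeg} over $u\in P_i$, with $y=y_i$. This gives
\[
\sum_{w\in D(y_i)}|D(w)\cap P_i|+\sum_{x\in V}|N(x)\cap P_i|\,p(y_i,x)=q|P_i|+O(q).
\]
The second sum is $O(q)$ by Claim 2 and \eqref{psum}. In the first sum, the vertices $w\in P_i$ contribute at most $|P_i|^2$. Only $O(1)$ other vertices $w$ lie in $L$, and each $w\notin L$ has $|D(w)|=O(1)$, so the remaining terms contribute $O(q)$. Thus $|P_i|(q-|P_i|)\le O(q)$. This means that $|P_i|=O(1)$ or $|P_i|\ge q-O(1)$. Relabel so that $P_1,\dots,P_m$ are the sets of the second kind, and discard the others.

Let $i\le m$ and $u\in P_i$. Then $(K\setminus\{y_i\})\cup\{u\}$ is also a largest arc in $L$ with no edge of $D$, so it blocks all of $P_i$. Since $P_i$ avoids $D(y_j)$ for $j\ne i$, Claim 2 shows that $|P_i\setminus D(u)|=O(1)$. Hence any two vertices of $P_i$ have at least $q-O(1)$ common neighbors in $D$. By \eqref{mu}, $P_i$ is a clique of $D$. Its vertices have disjoint neighborhoods in $G$, so $|P_i|\le N/\delta(G)=q+O(1)$.

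Finally, $|L|=mq+O(1)$. Claim 1 gives $sq^2-O(q^{3/2})\le D(L,L)\le mq^2+O(q)$, so $m\ge s$. \done

\noindent{\bf Claim 4:} Each $P_i$ contains at most three vertices with $f\ge2$.

\medskip
\pf Otherwise two such vertices are nonadjacent, and they form an arc of gain at least $2+2-1=3$. This arc is rich. Add to it one unblocked vertex from each of the other $m-1$ cliques in turn. This is possible because, by Claims 2 and 3, only $O(1)$ vertices of an unused clique are blocked. The resulting rich arc has gain at least $m+2\ge s^++2>g$, contrary to \eqref{rich}. \done

Add new vertices $z_1,\dots,z_m$ to $G$, and join $z_i$ to every vertex of $P_i$. The new graph is $C_4$-free, since the $P_i$ are disjoint cliques of $D$. It has $q^2+q+1+e$ vertices, where $e=m-s$. As $s^+\le m\le s^++1$, we have $0\le e\le2$, and $e=2$ only if $s=-1$. By Claims 3 and 4, all its degrees are $q+1+O(1)$, and all but $O(1)$ of them equal $q+1$. Lemmas \ref{complete} and \ref{loops} now show that $e=2$ and that $q+1$ is an even square. This proves Lemma \ref{key}. \done

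\noindent{\bf Proof of Theorem \ref{mainub}.} Suppose that $G$ is a $(C_4,B^{(k)}_{n(k,q,t)})$-Ramsey graph on $q^2+t$ vertices. Then $s=q+1-t\ge k-2\ge0$, and \eqref{book} gives $\gamma_k(G)\le k-1\le s+1$. This contradicts Lemma \ref{key}. \done

\subsection{Proof of Theorem \ref{exact}}

\noindent{\bf Proof of (i).} The upper bound is Theorem \ref{mainub}. For every $t\le q$ satisfying one of the three listed conditions, there is a $C_4$-free graph on $q^2+t-1$ vertices with minimum degree at least $q$. These graphs come from \cite{llp,TP76,ZC17}; see \cite[Section 2.2]{dllp} for this formulation. As in the proof of Theorem \ref{quad}, such a graph has $\gamma_k\le k$, so it is a Ramsey graph by \eqref{book}. \done

\noindent{\bf Proof of (ii).} Let $t=q+4-k$. By \eqref{book}, a Ramsey graph on $q^2+q+2$ vertices has $\gamma_k\le1$. By Lemma \ref{key}, $q+1$ is then an even square, which is impossible for a prime power $q>3$. This proves the upper bound.

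For the lower bound, by \eqref{book} we need a $C_4$-free graph on $q^2+q+1$ vertices with $\gamma_k\le2$. We take $ER_q$ \cite{Br66,ER66}. Its vertices are the points of the projective plane over $\mathbb F_q$, and distinct points $x,y$ are adjacent when $x\cdot y=0$. A point $x$ has degree $q$ if $x\cdot x=0$, and degree $q+1$ otherwise. In particular $\gamma_2(ER_q)\le2$, which settles the case $k=2$.

Let $q$ be even. Then $x\cdot x=(x_1+x_2+x_3)^2$, so the vertices of degree $q$ are exactly the neighbors of $w=(1,1,1)$. Let $K$ be an independent $k$-set containing $j$ of them. If $j=0$, then $\gamma(K)\le0$. Otherwise put $m_x=|N(x)\cap K|$, so that $m_w=j$ and $\sum_{x\ne w}\binom{m_x}2\le\binom k2-\binom j2$. Then
\begin{align*}
|N(K)|&=k(q+1)-j-\sum_{x\in N(K)}(m_x-1)\\
&\ge k(q+1)-j-(j-1)-\binom k2+\binom j2 .
\end{align*}
Hence $\gamma(K)\le2j-1-\binom j2=2-\frac12(j-2)(j-3)\le2$. \done

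\subsection{Proof of Theorem \ref{genub}}

Put $q=\lfloor\sqrt{n+1/4}+(k+1)/2\rfloor$, and define $t$ by $n=n(k,q,t)$. Then $q\ge k^C$ and $q-(k-1)/2>\sqrt{n+1/4}$. So
\[
n<q^2-(k-1)q+\frac{k(k-2)}4\le q^2-(k-1)q+a_k+4-k,
\]
where the second inequality is equivalent to $(k-4)^2\ge0$. Thus $t\le q+3-k$, and Theorem \ref{mainub} gives
\[
r(C_4,B_n^{(k)})\le q^2+t=n+kq-a_k\le n+k\sqrt{n+1/4}+2k .
\]
This completes the proof. \done

\end{document}
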